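\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}

\title[Sharp bounds for the conjugacy class exponent]{Sharp bounds for the conjugacy class exponent of the finite simple groups}
\author{Claude}
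\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D05, 20E32, 20E45, 20G40}
\keywords{Finite simple groups, conjugacy classes, generalized order}

\begin{document}

\begin{abstract}
For an element $g$ of a finite group $G$, let $e(g)$ be the least number of conjugates of $g$ whose product is $1$, and let $e(G)$ be the maximum of $e(g)$ over $G$. We prove that $e(G)\le 4$ for every nonabelian finite simple group which is not linear or unitary. For $G=\PSL_n^\eps(q)$ put $\mu=\min\{n,(q-\eps)/(n,q-\eps)\}$. We prove that $e(G)=\mu$ if $\mu\ge 6$, and that $\mu\le e(G)\le 6$ otherwise. Neither of the upper bounds $4$ and $6$ can be lowered. This improves results of Garonzi, Montijo and Zalesski.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Powers of conjugacy classes}

Let $C$ be the conjugacy class of an element $g$ of a finite group $G$. The least $k\ge1$ with $1\in C^k$ is the \emph{generalized order} $e(g)=e_G(g)$, and the maximum $e(G)$ of these numbers is the \emph{conjugacy class exponent} of $G$. Thus $e(g)\le2$ means that $g$ is real, and the simple groups with $e(G)=2$ are known from the work of Tiep and Zalesski \cite{TZ05}. Bastos, Schneider and Silveira \cite{BSS} conjectured that $e(G)\le3$ for all nonabelian finite simple groups. Garonzi, Montijo and Zalesski \cite{GMZ} showed that $e(G)$ is in fact unbounded, and raised the following problem.

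\textbf{Problem}. Find $e(G)$ for every nonabelian finite simple group $G$.

Their main theorem gives $e(G)\le n$ for $\PSL_n(q)$, $e(G)\le 3n+3$ for $\PSU_n(q)$, $e(G)\le36$ for $E_6(q)$ and ${}^2E_6(q)$, and $e(G)\le8$ in all other cases. The first of these bounds comes essentially from Lev's computation of the covering number of $\PSL_n(q)$ \cite{Lev}, which Cooke \cite{Co} has recently extended to $\SL_n$ over all fields. Class products in three-dimensional unitary groups were determined by Orevkov \cite{Or}.

\subsection{The conjugacy class exponent of finite simple groups}

Outside type $A$ we obtain the best possible uniform bound.

\begin{theor}\label{main1}
Let $G$ be a nonabelian finite simple group other than $\PSL_n(q)$ and $\PSU_n(q)$ with $n\ge4$. Then $e(G)\le4$.
\end{theor}

We write $\PSL_n^+(q)=\PSL_n(q)$ and $\PSL_n^-(q)=\PSU_n(q)$, and identify $\eps=\pm$ with $\pm1$.

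\begin{theor}\label{main2}
Let $G=\PSL_n^\eps(q)$ with $n\ge4$, and put
$$\mu=\min\Big\{n,\ \frac{q-\eps}{(n,q-\eps)}\Big\}.$$

$(1)$ If $\mu\ge6$ then $e(G)=\mu$. If $\mu\le5$ then $\mu\le e(G)\le6$.

$(2)$ If $\mu\in\{4,5\}$ and $(n,q-\eps)=1$ then $e(G)=\mu$.

$(3)$ For $G=\PSL_{14}(7)$ we have $\mu=3$ and $e(G)=6$.
\end{theor}

In particular $e(\PSU_n(q))\le n$ for $n\ge6$, and for fixed $q$ the exponent is bounded independently of $n$. The lower bound $e(G)\ge\mu$ is due to \cite{GMZ}. The upper bounds are compared in Table \ref{tab}.

The value $4$ in Theorem \ref{main1} is attained by most groups $P\Omega^\pm_{2n}(q)$ with $n$ odd \cite[Theorem 1.3]{GMZ}. It is asked in \cite{GMZ} whether $e(\PSp_6(q))=3$ for $q\equiv3\pmod4$. The answer is negative.

\begin{theor}\label{main3}
If $q\equiv3\pmod4$, $n\ge3$ and $n\ne4$, then $e(\PSp_{2n}(q))=4$.
\end{theor}

These results do not settle the Problem completely. For some families in Theorem \ref{main1} we do not decide between the values $3$ and $4$, and for $\mu\le5$ we do not in general find the exact value.

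\begin{table}[h]
\caption{Upper bounds for $e(G)$}\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
$G$ & general bound in \cite{GMZ} & new bound & reference\\ \hline
$\PSL_n(q)$ & $n$ & $\max\{\mu,6\}$ & Theorem \ref{main2}\\
$\PSU_n(q)$ & $3n+3$ & $\max\{\mu,6\}$ & Theorem \ref{main2}\\
$\PSp_{2n}(q)$ & $6$ & $4$ & Proposition \ref{sp}\\
$P\Omega^-_{4n+2}(q)$, $q$ even & $8$ & $4$ & Proposition \ref{orth}\\
$G_2(q),F_4(q),E_7(q)$, $q$ odd & $6$ & $4$ & Theorem \ref{exc}\\
$E_8(q)$ & $8$ & $4$ & Theorem \ref{exc}\\
$E_6(q),{}^2E_6(q)$ & $36$ & $4$ & Theorem \ref{e6}\\ \hline
\end{tabular}
\end{table}

For linear and unitary groups our main tool is Levelt's rigidity theorem for pairs of cyclic matrices \cite{BH}; see \cite{Vo} for earlier applications to finite groups. We apply it to each block of an element and link the blocks by a telescoping chain of eigenvalues, similar to the one in \cite{GHR}. For exceptional groups we combine a character estimate with a reduction to subsystem subgroups, as Malcolm \cite{Ma} did for the involution width.

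\medskip
{\it Notation}. We put $g^x=x^{-1}gx$ and $g^K=\{g^x:x\in K\}$. The unipotent Jordan block of size $l$ is $J_l$, and $\oplus$ denotes a block-diagonal sum, which is orthogonal when a form is present. Eigenvalues and Jordan forms are taken over $\overline{\mathbb F}_q$. Two matrices are \emph{coprime} if they have no common eigenvalue. A \emph{pseudo-reflection} is an invertible matrix $r$ with $r-1$ of rank $1$. For algebraic groups we follow \cite{MT}.

\section{Some known facts and initial observations}

\begin{lemma}\label{basic}
Let $C$ be the class of $g$ in a finite group $G$.

$(1)$ If $C^2$ contains a real element then $1\in C^4$.

$(2)$ If $g=xy$ with $x^3=y^3=1$ then $1\in C^3$.

$(3)$ If all non-real irreducible characters of $G$ have degree at least $|C_G(g)|$, then $1\in C^4$.
\end{lemma}

\begin{proof}
Item (1) is clear, and (2) is \cite[Lemma 2.1]{GMZ}. For (3) we need $\sum_\chi\chi(g)^4/\chi(1)^2\neq0$. The real characters contribute at least $1$. As $\sum_{\chi\ne1}|\chi(g)|^2<|C_G(g)|$, the others contribute less than $1$ in absolute value.
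\end{proof}

\begin{lemma}\label{known}
$(1)$ {\rm\cite[Theorems 1.1, 1.2, 6.3, 7.2, 7.8]{GMZ}} We have $e(G)\le4$ for the following simple groups: alternating and sporadic groups, the Tits group, $\PSL_2(q)$, $\PSL_3^\pm(q)$, Suzuki and Ree groups, ${}^3D_4(q)$, $\PSp_{2n}(q)$ with $q\not\equiv3\pmod4$, orthogonal groups with $q$ odd, and $G_2(q)$, $F_4(q)$, $E_7(q)$ with $q$ even.

$(2)$ {\rm\cite[Theorem 1.7]{GMZ}} If $q$ is odd, then $e(u)\le3$ for every unipotent element $u$ of a simple group $G_2(q)$, $F_4(q)$, $E_6^\pm(q)$ or $E_7(q)$.

$(3)$ {\rm\cite{TZ04,TZ05}} If $q$ is even, the unipotent elements of $\SL_n^\pm(q)$, $\Omega_{2n}^\pm(q)$ $(n\ge4)$ and $E_6^\pm(q)$ are real. For every $q$, all elements of ${}^3D_4(q)$ are real.
\end{lemma}

The next lemma is Guralnick and Tiep's extension \cite{GT} of a theorem of Gow, in the form quoted in \cite[Lemma 2.11]{GMZ}.

\begin{lemma}\label{gow}
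Let $q\ge4$, $n\ge2$, and let $h\in\GL_n^\pm(q)$ be regular semisimple. Every non-central semisimple element of determinant $(\det h)^2$ is a product of two conjugates of $h$.
\end{lemma}

\begin{lemma}\label{sl2}
Let $C$ be a nontrivial unipotent class of $\SL_2(q)$.

$(1)$ If $q$ is odd then $-1\in C^3$.

$(2)$ If $q>3$ then $C^2$ contains a semisimple element.

$(3)$ If $q=4$ or $q\ge7$ then $C^3$ contains all semisimple elements.
\end{lemma}

\begin{proof}
Item (1) is \cite[Lemma 5.5]{GMZ}. Multiplying upper and lower triangular members of $C$, we see that $C^2$ contains all elements of trace $2-a^2$ with $a\ne0,\pm2$. This gives (2), and in (3) there are at least two such traces.

Let $y$ be non-central semisimple. The members of $C^{-1}$ are the maps $x\mapsto x+\kappa\langle x,v\rangle v$, with $\kappa$ fixed and $v\ne0$, and the product of such a map with $y$ has trace $\tr y+\kappa\langle yv,v\rangle$. The binary quadratic form $\langle yv,v\rangle$ is nonsingular, so it takes every nonzero value. Hence $yC^{-1}$ meets $C^2$. Finally $1\in C^3$, since $0$ is a sum of three nonzero squares.
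\end{proof}

\section{Symplectic and orthogonal groups}

\subsection{Symplectic groups}

\begin{lemma}\label{spreg}
Let $q$ be odd and let $C$ be a regular unipotent class of $\Sp_{2j}(q)$. Let $\alpha$ be the long simple root and $\beta$ the highest root. There is $c\ne0$ such that $C^2$ contains $x_\alpha(c(a^2+b^2))$ for all $a,b\in\mathbb F_q^\times$ and, if $j\ge2$, also $x_\alpha(2c)x_\beta(1)$.
\end{lemma}

\begin{proof}
A product of positive root elements whose simple root coordinates are all nonzero is regular, and its class depends only on its $\alpha$-coordinate modulo squares. Let $u_1$ be the product of the $x_\gamma(1)$ over the short simple roots $\gamma$. For suitable $c$, the class $C$ contains $u_1x_\alpha(ca^2)$, $x_\alpha(cb^2)u_1^{-1}$ and, if $j\ge2$, $x_\alpha(c)x_\beta(1)u_1^{-1}$.
\end{proof}

\begin{prop}\label{sp}
If $q\equiv3\pmod4$ then $e(\Sp_{2n}(q))\le4$.
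\end{prop}

\begin{proof}
Let $C$ be the class of $g$. By \cite{Wa}, $g$ is an orthogonal sum of summands of three kinds:

(a) cyclic without eigenvalues $\pm1$, with characteristic polynomial $f^l$, where $f$ is irreducible or a product of two mutually reciprocal irreducible polynomials;

(b) $\pm(J_l\oplus J_l)$ with $l$ odd;

(c) $\pm J_l$ with $l$ even.

\noindent In (a) and (b) the class is determined by the Jordan form. So these summands are real and can contribute the identity to an element of $C^2$. By Lemma \ref{spreg}, a summand (c) can contribute a transvection. If $q>3$ this transvection can be taken in either class, since $a^2+b^2$ takes both square and non-square values. So $C^2$ contains an element together with its inverse, and we are done.

Let $q=3$. A product of an even number of transvections with independent, pairwise orthogonal centres is real, because a nondegenerate quadratic form $\phi$ of even rank is equivalent to $-\phi$. So we may assume that the number of summands (c) is odd. We are done if some summand (c) can contribute two transvections, which happens for $l\ge4$ by Lemma \ref{spreg}. We are also done if some real summand $h$ is conjugate to $\tau h$ for a transvection $\tau$, as then $h$ can contribute $\tau$.

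Let $h$ be of kind (a) and reducible. It stabilizes a nonzero totally isotropic subspace $W$. Let $\tau$ have its centre in $W$. The elements $\tau^ch$ have characteristic polynomial $f^l$, and $f(\tau^ch)^{l-1}$ is an affine function of $c\in\mathbb F_3$ which is nonzero at $c=0$. So one of $\tau^{\pm1}h$ is cyclic, hence conjugate to $h$. Next let $h=\pm u$ be of kind (b) with $l\ge3$, and let the centre of $\tau$ be fixed by $u$. Then $(\tau u-1)^j=(u-1)^j$ for $j\ge2$, so $\tau u$ has the Jordan form of $u$.

We are left with the case where every summand is $\pm J_2$, $\pm I_2$ or irreducible. If $-I_2$ occurs, combine it with a summand $h=\pm J_2$. The product $(h\oplus-I_2)(-I_2\oplus h)=(-h)\oplus(-h)$ is real, and an even number of summands (c) remain.

If $-I_2$ does not occur, then each summand has three conjugates with product $1$. This is clear for $I_2$ and $J_2$, and follows from Lemma \ref{sl2}(1) for $-J_2$. An irreducible summand of dimension $2j$ lies in $\SL_2(3^j)$. We use Lemma \ref{gow} if $j\ge2$, and the quaternion subgroup of $\SL_2(3)$ if $j=1$.
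\end{proof}

\begin{prop}\label{splow}
Let $q\equiv3\pmod4$, $\eta=\pm1$, and $h=\eta J_2\oplus(-I_2)\oplus I_{2n-4}\in\Sp_{2n}(q)=\Sp(V)$. No three conjugates of $h$ have product $1$.
\end{prop}

\begin{proof}
Suppose that $h_1h_2h_3=1$, and put $X=\langle h_1,h_2\rangle$. The $h_i^2$ are conjugate transvections. Let $N$ be their normal closure in $X$, so that $X/N$ is a quotient of the Klein four-group. The corresponding fourfold cover of the thrice punctured sphere is a sphere with six punctures. Hence $N$ is generated by six transvections with product $1$, which are $N$-conjugates of the $h_i^2$ and of $(h_i^2)^{h_j}$, with one $j\ne i$ for each $i$.

Let $W$ be the span of their centres. Scott's inequality \cite{Sc} gives $\dim W+\dim V/W^\perp\le6$. So $\overline W=W/(W\cap W^\perp)$ has dimension $0$ or $2$. The composition factors of $V$ outside $\overline W$ are linear characters $1,\chi_1,\chi_2,\chi_3$, where $\chi_i(h_i)=1$ and $\chi_i(h_j)=-1$ for $j\neq i$.

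If $\overline W\ne0$ then $N$ is absolutely irreducible on it. So no $h_i$ is scalar on $\overline W$, and each acts as $\eta J_2$. Three unipotent elements of $\SL_2(q)$ with product $1$ generate a reducible group, so $\eta=-1$.

The multiplicity $m_i$ of $\chi_i$ in $V$ is even. Indeed, if $L$ is a maximal totally isotropic submodule, then $L$ and $V/L^\perp$ are dual, and $L^\perp/L$ is a sum of nondegenerate irreducible submodules. Unless $\eta=-1$ and $\overline W=0$, counting the eigenvalue $-1$ gives $m_j+m_k=2$ for all $j\ne k$, which is impossible.

So $\eta=-1$, the space $W$ is totally isotropic, and $N$ acts trivially on $W$. Write $h_i^2(x)=x+\kappa\langle x,v_i\rangle v_i$, with $\kappa$ independent of $i$. Since $h_iv_i=-v_i$, we have $v_i=v_{ij}+v_{ik}$ with $v_{ij}$ in the $\chi_j$-eigenspace of $W$, where $\{i,j,k\}=\{1,2,3\}$. The six transvections correspond to the vectors $v_{ij}\pm v_{ik}$. As their product is $1$, we get $\sum_{i\ne j}v_{ij}\otimes v_{ij}=0$, so $v_{ij}\otimes v_{ij}+v_{kj}\otimes v_{kj}=0$ for each $j$. Since $-1$ is not a square, all $v_{ij}$ vanish, a contradiction.
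\end{proof}

\subsection{Orthogonal groups}

\begin{prop}\label{orth}
If $q$ is even and $n\ge3$ then $e(\Omega_{2n}^\pm(q))\le4$.
\end{prop}

\begin{proof}
Let $g\in\Omega=\Omega^\pm_{2n}(q)$. By \cite{Go}, $g^x=g^{-1}$ for some $x\in O^\pm_{2n}(q)$, and we may assume that $x\notin\Omega$. Let $\rho$ be a reflection. Then $x\rho\in\Omega$, and $y=gg^{x\rho}=(g\rho g^{-1})\rho$ is a product of two reflections. Since $2n-2>n$, some nonsingular vector is orthogonal to both their centres. If $\rho'$ is the reflection in that vector, then $\rho\rho'\in\Omega$ inverts $y$.
\end{proof}

\section{Linear and unitary groups}

In this section $H=\GL^\eps(q)$ and $S=\SL^\eps(q)$, always in the dimension of the matrices under discussion. We put $m=q-\eps$. We write $\Lambda$ for the group of $m$-th roots of unity, and $\Lambda^j$ for its subgroup of $j$-th powers. An \emph{orbit} is an orbit of $\xi\mapsto\xi^{\eps q}$ on $\overline{\mathbb F}_q^\times$.

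We use the following facts \cite{Wa}. The classes of $H$ correspond to the Jordan forms which are invariant under this map. Every element is a sum of \emph{indecomposable} elements, that is, cyclic elements whose eigenvalues form one orbit. If $g$ has a Jordan block of size $j$ then $\det C_H(g)\supseteq\Lambda^j$; so $g^S=g^H$ when $j=1$. Pseudo-reflections with the same determinant are conjugate.

An indecomposable semisimple element is called \emph{elementary}. A \emph{block} is an indecomposable element of size at least $2$, or a matrix $\diag(\alpha,\beta)$ with distinct $\alpha,\beta\in\Lambda$. Every element of $H$ is conjugate to
\begin{equation}\label{dec}
g_1\oplus\cdots\oplus g_t\oplus\beta I_f,\qquad g_i\text{ blocks},\quad\beta\in\Lambda,\quad t,f\ge0.
\end{equation}

\subsection{Products of conjugates of a block}

\begin{lemma}\label{supply}
Let $q\ge4$, $s\ge2$ and $\delta\in\Lambda$. There is an elementary element of size $s$ and determinant $\delta$. If $q\ge7$ there are two non-conjugate such elements, and if $q\ge9$ they can be chosen with elementary squares.
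\end{lemma}

\begin{proof}
The equation $\prod_{i<s}\xi^{(\eps q)^i}=\delta$ has at least $(q^s-1)/(q+1)$ solutions, and we must discard those in orbits shorter than $s$. For $s=2$, at most $(2,q-1)$ solutions lie in $\Lambda$, and at most $4$ have their square in $\Lambda$. The number of solutions whose square lies in a shorter orbit is at most $6$ for $s=3$, and at most $2\sum_{1\le j\le s/2}(q^j+1)$ for $s\ge4$. In each case enough solutions remain.
\end{proof}

For even $q$, the square of an elementary element is always elementary.

\begin{lemma}\label{levelt}
Let $g,z\in H$ be cyclic and coprime, of size at least $2$.

$(1)$ There is a pair $(g',z')$ of conjugates of $g,z$ such that $g'z'^{-1}$ is a pseudo-reflection. It generates an absolutely irreducible group, and it is unique up to simultaneous conjugation in $H$.

$(2)$ If $\det z=-\det g$ then $z^2\in(g^H)^2$.
\end{lemma}

\begin{proof}
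Over $\overline{\mathbb F}_q$, consider the pairs with the given characteristic polynomials whose difference has rank $1$. By Levelt's theorem (\cite[Theorem 3.5]{BH}, whose proof is valid in every characteristic) they are irreducible and form a single orbit, that of the pair of companion matrices. This orbit is stable under the Frobenius map defining $H$, and the stabilizer of a pair is the connected group of scalars. So (1) follows from the Lang--Steinberg theorem.

In (2), a conjugate of $z$ equals $gr$ for a pseudo-reflection $r$ of determinant $-1$. Then $r^2=1$, and $(gr)^2=gg^r$.
\end{proof}

For an indecomposable block $g$, call $\lambda\in\Lambda$ \emph{ordinary} if $g$ is not conjugate to $\lambda g^{-1}$. Equivalently, these two elements are coprime. If $\lambda$ is not ordinary, then $\xi\mapsto\lambda/\xi$ permutes the orbit of eigenvalues of $g$ and commutes with $\xi\mapsto\xi^{\eps q}$. So it is the identity or the half-turn of this orbit. Hence \emph{at most two values are not ordinary}. For $g=\alpha J_l$ the only one is $\alpha^2$, and in the other cases there are none unless the orbit has even length.

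\begin{lemma}\label{pair}
Let $g$ be a block of size $l$ and determinant $d$, and let $\lambda\in\Lambda$.

$(1)$ There is $x\in H$ with $x^2\in C_H(g)$ and $gg^x=\lambda r$, where $r$ is a pseudo-reflection or $r=1$.

$(2)$ If $l=2$ and $\lambda=d$, we can take $r=1$. Thus for $l=2$ we have $\diag(\lambda,d^2/\lambda)\in(g^H)^2$, unless $\lambda=-d\ne d$.

$(3)$ If $g$ is indecomposable and $\lambda$ is ordinary then $r\ne1$. If moreover $-\lambda\in\Lambda^2$, we can take $x\in S$.
\end{lemma}

\begin{proof}
If $g$ is conjugate to $\lambda g^{-1}$, choose $x$ with $g^x=\lambda g^{-1}$. This includes the case $l=2$, $\lambda=d$. If $g=\diag(\alpha,\beta)$ and $\lambda\in\{\alpha^2,\beta^2\}$, take $x=1$.

In all other cases $g$ and $\lambda g^{-1}$ are coprime. Lemma \ref{levelt} then gives a conjugate $g'$ of $g$ with $gg'=\lambda r$, where $r$ is a pseudo-reflection. The pair $(g',g)$ has the same property, so by uniqueness some $x\in H$ interchanges $g$ and $g'$. By irreducibility, $x^2$ is a scalar $c\in\Lambda$.

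For (3) it remains to show that $\det x\in\Lambda^l$ when $-\lambda\in\Lambda^2$. This follows from $(\det x)^2=c^l$ if $l$ or $m$ is odd. Let both be even. The element $z=gx$ satisfies $z^2=c\lambda r$, so it commutes with $r$. On the hyperplane $\ker(r-1)$ it has an eigenspace of dimension at least $l/2$. As $x$ and $z$ have no common eigenvector, both eigenspaces of $x$ have dimension $l/2$. So $\det x=(-c)^{l/2}$.

Also $z$ acts on the image of $r-1$ by a scalar $\zeta$, and $\zeta\in\Lambda$ because $z$ centralizes $r$. Since $\zeta^2=c\lambda\det r=c\lambda d^2\lambda^{-l}$, we get $c\lambda\in\Lambda^2$. Thus $-c\in\Lambda^2$, as required.
\end{proof}

\begin{lemma}\label{odd}
Let $g$ be an indecomposable block of size $l$ and determinant $d$, and let $\lambda$ be ordinary. Let $j\ge3$ be odd; if $j>3$ assume that $l\ge3$ and $q\ge4$. Let $w\in H$ be cyclic and coprime to $\lambda g$, with $\det w=d^j$. Then $w\in(g^H)^j$.

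If $j=3$, $-\lambda\in\Lambda^2$, and either $l\ge3$ or $q$ is even, then some $H$-conjugate of $w$ lies in $(g^S)^3$.
\end{lemma}

\begin{proof}
Let $r$ be as in Lemma \ref{pair}. If $j=3$, Lemma \ref{levelt} shows that a conjugate of $w$ equals $g\cdot\lambda r'$, where $r'$ is a pseudo-reflection. Comparing determinants gives $r'\in r^H$. Under the extra hypotheses $r^H=r^S$, so $\lambda r'\in(g^S)^2$.

Let $j>3$. The equation $\prod_{i<l}\xi^{(\eps q)^i}=d^{j-2}$ has more than $2l$ solutions. So there is an indecomposable $w_1$ of size $l$ and determinant $d^{j-2}$ which is coprime to both $\lambda g$ and $\lambda^{-1}w$. By induction $w_1\in(g^H)^{j-2}$, and as before a conjugate of $w$ lies in $w_1\cdot\lambda r^H$.
\end{proof}

\begin{lemma}\label{two}
Let $q\ge4$ and let $g$ be a block of size $2$ and determinant $d$, semisimple if $q=5$. If $j\ge3$ is odd, every diagonal $w\in H$ of determinant $d^j$ lies in $(g^H)^j$. If $j=3$, it lies in $(g^S)^3$.
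\end{lemma}

\begin{proof}
Since $dI\in(g^H)^2$, we may assume that $j=3$. For $g=\alpha J_2$ use Lemma \ref{sl2}(3). Otherwise $g$ is semisimple and $g^S=g^H$. If $w$ is scalar, apply Lemma \ref{gow} to $g^{-1}w$. If $w$ is not scalar and $g$ is elementary, use Lemma \ref{odd}.

Finally let $g=\diag(\alpha,\beta)$ and $g'=\diag(\beta,\alpha)$. Lemma \ref{gow} applies to $g^{-1}w$ or to $g'^{-1}w$, unless both are scalar. In that case $g'=-g$, and $w$ equals $dg$ or $dg'$.
\end{proof}

\subsection{Linking the blocks}

\begin{prop}\label{link}
Let $m\ge5$, let $g=g_1\oplus\cdots\oplus g_t$ be a sum of blocks, and suppose that $(\det g)^k=1$.

$(1)$ If $k=6$ then $1\in(g^S)^6$.

$(2)$ If $k\ge4$ and $k$ divides $m$, then $1\in(g^H)^k$.
\end{prop}

\begin{proof}
Fix a decomposition $k=k_1+k_2$. Let $h$ be a block of size $l$ and determinant $d$. Call $a\in\Lambda$ \emph{admissible} for $h$ if, for some $w$ of size $l-1$,
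\begin{equation}\label{adm}
(a)\oplus w\in(h^H)^{k_1}\qquad\text{and}\qquad(d^k/a)\oplus w^{-1}\in(h^H)^{k_2}.
\end{equation}
Put $d_i=\det g_i$. Choose $a_1\in\Lambda$ and set $a_{i+1}=a_id_i^{-k}$, so that $a_{t+1}=a_1$. If each $a_i$ is admissible for $g_i$, then
$$y=\bigoplus_i\big((a_i)\oplus w_i\big)\in(g^H)^{k_1},\qquad y'=\bigoplus_i\big((a_{i+1}^{-1})\oplus w_i^{-1}\big)\in(g^H)^{k_2}.$$
Since $y'$ is conjugate to $y^{-1}$, we get $1\in(g^H)^k$. If \eqref{adm} holds with $S$ in place of $H$, then $1\in(g^S)^k$, because $y^S=y^H$.

If $l\ge3$, the length of the orbit of eigenvalues of $h$ divides $l$. So the scalar multiples of $h$ are coprime to every elementary element of size $l-1$. We use this repeatedly.

\smallskip
(A) \emph{Let $k\ge6$ be even.} If $q=5$ then $m=k=6$. In this case the blocks $\alpha J_2$ can be set aside, since $\alpha^6=1$ and $J_2$ is real in $\SL_2(5)$.

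Take $k_1=3$. We claim that every $a$ is admissible, even with $S$ in place of $H$ when $k=6$. For $l=2$ this is Lemma \ref{two}. For $l\ge3$, let $w$ be elementary of determinant $d^3/a$ (Lemma \ref{supply}). Both matrices in \eqref{adm} are cyclic and have a Jordan block of size $1$. For each of them, at most two values $\lambda$ fail the conditions that $\lambda$ be ordinary and $\lambda h$ be coprime to it. As $|\Lambda^2|\ge3$, Lemma \ref{odd} applies with $-\lambda\in\Lambda^2$.

\smallskip
In the remaining cases $k$ divides $m$, and we take $k_1=2$. The $d_i^k$ lie in the group $\Lambda^k$ of order $m/k$. Splitting the family of blocks, we may assume that no nonempty proper subfamily has $\prod d_i^k=1$. Then $t\le m/k$, and $d_i^k\ne1$ for all $i$ unless $t=1$.

\smallskip
(B) \emph{Let $k=4$}, so that $q\ge7$ is odd. If $l=2$, every $a\ne-d,-d^3$ is admissible by Lemma \ref{pair}(2).

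Let $l\ge3$ and $a=\xi^2$ with $\xi\in\Lambda$. Let $z_0$ be elementary of size $l-1$ and determinant $-d/\xi$. Applying Lemma \ref{levelt}(2) to $(\xi)\oplus z_0$ and $(d^2/\xi)\oplus z_0^{-1}$ gives \eqref{adm} with $w=z_0^2$, provided that neither $\xi$ nor $d^2/\xi$ is an eigenvalue of $h$. We may replace $\xi$ by $-\xi$. So the only square which may be inadmissible is $\alpha^2$, when $h=\alpha J_l$.

If all blocks have size $2$, at most $2t<m$ values of $a_1$ are excluded. Otherwise we take $a_1$, and hence all $a_i$, in $\Lambda^2$. Then at most $2t-1<m/2$ values are excluded.

\smallskip
(C) \emph{Let $k\ge5$ be odd.} Then either $q\ge4$ is even, or $m\ge10$ and $q\ge9$. We show that at most one square is inadmissible, and that at most four values are inadmissible if $d^k\ne1$. This suffices, since $|\Lambda^2|>1$ and $4t<m$. If $l=2$, only $-d$ can be inadmissible, by Lemmas \ref{pair}(2) and \ref{two}. So let $l\ge3$.

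Suppose that $a=\xi^2$ with $\xi\in\Lambda$ not an eigenvalue of $h$. This covers all squares if $q$ is odd, and all but at most one if $q$ is even. Choose $z_0$ of size $l-1$ and determinant $-d/\xi$ with $w=z_0^2$ elementary. Then \eqref{adm} follows from Lemmas \ref{levelt}(2) and \ref{odd}.

Now let $a\notin\Lambda^2$ and $d^k\ne1$. Let $z_1$ be elementary with eigenvalues $\pm\sqrt a$. Choose $z_0$ of size $l-2$ and determinant $d/a$ with $z_0^2$ elementary. If $l\geq 4$, Lemma \ref{supply} allows us to take $z_0$ coprime to $h$. Then $z=z_1\oplus z_0$ is cyclic of determinant $-d$, and $z^2=(a)\oplus w$ with $w=(a)\oplus z_0^2$. It is coprime to $h$ for all but at most one value of $a$.

The matrix $(d^k/a)\oplus(a^{-1})\oplus z_0^{-2}$ is cyclic unless $l=3$ and $a^3=d^{k+2}$, which excludes at most three more values of $a$. At most four values $\lambda$ fail the conditions that $\lambda$ be ordinary and $\lambda h$ be coprime to this matrix. So Lemmas \ref{levelt}(2) and \ref{odd} again give \eqref{adm}.
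\end{proof}

\begin{lemma}\label{small}
Let $m\le4$ and $g\in H$. Then $1\in(g^S)^k$ for $k=4$ or $k=6$. If $m$ is even and $g$ has a Jordan block of odd size, we can take $k=4$.
\end{lemma}

\begin{proof}
Let $m\in\{1,3\}$. As $m$ is odd, an element which is real in $H$ is inverted by an element of $S$. We show that $1\in(h^S)^6$ for each indecomposable summand $h$. This is clear if $h$ has size $1$ or is real. Otherwise $\lambda=1$ is ordinary and $h$ is coprime to $J_l$. By Lemma \ref{odd}, $(h^S)^3$ then contains a conjugate of $J_l$, which is real.

Let $m\in\{2,4\}$. Then all pseudo-reflections with determinant in $\Lambda^2$ are real in $H$. If $g$ has a Jordan block of odd size then $g^S=g^H$. Applying Lemma \ref{pair} with $\lambda=1$ to the indecomposable summands of size at least $2$, we find a real element in $(g^H)^2$.

So let all Jordan blocks have even size. For each indecomposable summand $h$ we choose an element of $(h^S)^2$ which is real in $H$. For $h=\alpha J_2$ we take $h^2$. For $h=\alpha J_l$ with $l\ge4$ we use Lemma \ref{pair}(3) with $\lambda=-\alpha^2=\pm1$. In the other cases we use it with $\lambda=-1$, if this value is ordinary.

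If it is not, write $h=s\otimes J_j$ with $s$ elementary of even size. Choose $x_0,x_1$ with $s^{x_0}=-s^{-1}$ and $J_j^{x_1}=J_j^{-1}$. As $x_1^2$ centralizes $J_j$, we have $\det(x_0\otimes x_1)\in\Lambda^j\subseteq\det C_H(h)$. So $-I\in(h^S)^2$.

If some summand has size greater than $2$, the resulting element of $(g^S)^2$ has a Jordan block of size $1$, so it is real in $S$. Otherwise all summands have the form $\alpha J_2$. If $q=5$ then $k=4$ works, since $\alpha^4=1$ and $J_2$ is real in $\SL_2(5)$. If $q=3$, both $1$ and $-1$ are products of three $\SL_2(3)$-conjugates of $J_2$, so $k=6$ works.
\end{proof}

\subsection{The bound $n$ for unitary groups}

\begin{lemma}\label{pf}
If $g\in H$ has even size, then $(g^H)^2$ contains an element $Y\oplus Y$ with $\det Y=\det g$.
\end{lemma}

\begin{proof}
In the unitary case use an orthonormal basis. Let $\omega=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)\in H$. The element $y=g\cdot\omega^{-1}g^{\top}\omega$ lies in $(g^H)^2$ and is the product of the alternating matrices $g\omega^{-1}g^\top$ and $\omega$. By the classification of pairs of alternating forms \cite{Sch}, $y$ is similar to a matrix $Y\oplus Y$. The characteristic polynomial of $Y$ is $\operatorname{Pf}(T\omega^{-1}-g\omega^{-1}g^\top)/\operatorname{Pf}(\omega^{-1})$, whence $\det Y=\det g$. The Jordan form of $Y$ is invariant, so $Y$ can be taken in $H$.
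\end{proof}

\begin{prop}\label{boundn}
Let $\eps=-$, $q\ge7$ and $g\in\SU_n(q)$. Then $e_H(g)\le n$.
\end{prop}

\begin{proof}
We use induction on $n$. For even $n$, Lemma \ref{pf} gives $e_H(g)\le2e_H(Y)\le n$. So let $n\ge3$ be odd.

A unipotent element $u$ is real in $H$. It is also a product of two of its conjugates, since for $q>2$ the product of two regular unipotent elements of a Borel subgroup can be regular. So $1\in(u^H)^k$ for all $k\ge2$. This settles the case where $g$ has only one eigenvalue. By induction it also settles the case where $1$ is an eigenvalue. If $g$ is diagonal, the product of its $n$ cyclic shifts is $1$. We exclude these three cases from now on.

Let $n=3$. If $g$ is regular semisimple, use Lemma \ref{gow}. Otherwise $g=\alpha J_2\oplus(\alpha^{-2})$ with $\alpha^3\ne1$. Write $\bar a=a^q$. Choose $\tau$ with $\bar\tau/\tau=\alpha$, and put $b=\bar\tau/\tau^2$ and $\gamma=(\alpha^{-3}-1)b$. Then $\bar\gamma=-\gamma\ne0$. Choose $a$ with $a\bar a=-b-\bar b$. For the antidiagonal Hermitian form we can take
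$$g=\begin{pmatrix}\alpha&0&\alpha\gamma\\0&\alpha^{-2}&0\\0&0&\alpha\end{pmatrix},\qquad
c=\begin{pmatrix}1&a&b\\0&1&-\bar a\\0&0&1\end{pmatrix}\begin{pmatrix}0&0&\bar\tau^{-1}\\0&-\alpha&0\\\tau&0&0\end{pmatrix}\in\SU_3(q).$$
Both $c$ and $gc$ have trace $0$, so they have characteristic polynomial $T^3-1$. Now Lemma \ref{basic}(2) applies.

Let $n\ge5$. Then $g=g'\oplus g''$, where $g'$ is cyclic of odd size $l\ge3$, and is either indecomposable or of the form $g_1\oplus(\beta)$ with $g_1$ indecomposable. Put $d=\det g'$. We claim that $(g'^H)^2$ contains an element
\begin{equation}\label{UYY}
U\oplus Y\oplus Y,\qquad U\text{ unipotent},\quad\det Y=d,
\end{equation}
where $Y$ may be empty if $d=1$. Granting this, we apply Lemma \ref{pf} to $g''$ and obtain an element $U\oplus Y_1\oplus Y_1$ of $(g^H)^2$ with $\det Y_1=1$. By induction $e_H(g)\le2\max\{2,(n-1)/2\}<n$.

To prove the claim we use Lemma \ref{levelt}(2), specifying the cyclic element $z$ by its characteristic polynomial. A factor $\phi(T^2)$, coprime to the other factors, contributes $Y\oplus Y$ to $z^2$, where $Y$ is cyclic with characteristic polynomial $\phi$. For $s=2,3$ let $\phi_s$ be the characteristic polynomial of an elementary element of size $s$ and determinant $d$. By Lemma \ref{supply} we can choose it so that $\phi_s(T^2)$ vanishes at no eigenvalue of $g'$.

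If $l\ge7$, take $(T-1)^{l-6}\phi_3(T^2)$.

Let $l=5$. If $-1$ is not an eigenvalue of $g'$, take $(T+1)\phi_2(T^2)$. If $g'=g_1\oplus(-1)$, apply the lemma to $g_1$ alone, with $\phi_2(T^2)$. Otherwise $g'$ is $-J_5$ or $-J_4\oplus(\beta)$, so $d$ is $-1$ or $\beta$. Then $d$ is not the square of an eigenvalue, and we take $(T-1)^3(T^2-d)$.

Let $l=3$. If $g'$ is indecomposable, Lemma \ref{pair} with $\lambda=d$ gives $\diag(1,d,d)$, or a unipotent element if $d=1$. Let $g'=g_1\oplus(\beta)$. Then $(T-1)(T^2-d)$ works unless $d=\xi^2$ for an eigenvalue $\xi$ of $g'$.

If $\xi=\beta$ then $\det g_1=\beta$, and Lemma \ref{pair} for $g_1$ with $\lambda=1$ gives \eqref{UYY}. If $\xi$ is an eigenvalue of $g_1$, then $g_1\ne\xi J_2$, because $\beta\neq1$. So $g_1$ is elementary with eigenvalues $\pm\xi$. Then $\beta=-1$ and $g'^2=\diag(d,d,1)$.
\end{proof}

\section{Exceptional groups}

In this section $\bG$ is a simply connected simple algebraic group, $F$ is a Frobenius endomorphism, and $G=\bG^F$ is one of $G_2(q)$, $F_4(q)$, $E_6^\pm(q)$, $E_7(q)$, $E_8(q)$. We fix $g\in G$, with class $C$ and Jordan decomposition $g=su$. We aim to show that $C^k$ meets $Z(G)$ for some $k\le4$.

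The group $\bL=C_\bG(s)$ is connected reductive. Let $\bM$ be the centralizer in $\bL$ of an $F$-stable maximal torus of $C_\bL(u)$. Then $\bM$ is an $F$-stable Levi subgroup of $\bL$, the element $s$ is central in $\bM$, and $u$ is distinguished in $\bM$. Let $\Psi\subseteq\Sigma$ be the root systems of $\bM$ and $\bL$ with respect to an $F$-stable maximal torus of $\bM$. Centralizers of unipotent elements are taken from \cite{LS}, and small character degrees from \cite{Lu}.

\subsection{Two lemmas}

\begin{lemma}\label{real}
Let $\bT$ be an $F$-stable maximal torus of $\bG$, with character group $X$ and Weyl group $W$. Let $\Pi$ be a set of pairwise orthogonal long roots whose root subgroups $U_\alpha$ are permuted by $F$. Let $y=s'v\in G$, where $s'\in\bT^F$ is killed by $\Pi$ and $v\in\prod_{\alpha\in\Pi}U_\alpha$. Suppose that

{\rm(a)} some $w\in W$ fixes $\Pi$ pointwise and inverts $s'$;

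{\rm(b)} no subset of $\Pi$ of odd size has its sum in $2X$.

\noindent Then $y$ is real in $G$. Condition {\rm(a)} always holds if $-1\in W$, and {\rm(b)} always holds unless $\bG$ has type $E_7$.
\end{lemma}

\begin{proof}
Let $\bK$ be generated by the root subgroups for the roots orthogonal to $\Pi$. It is $F$-stable, it centralizes $v$, and it is simply connected, being the derived group of a Levi subgroup. By (a), $w$ lies in the Weyl group of $\bK$. By Steinberg's theorem $C_\bK(s')$ is connected, so some $n\in\bK^F$ inverts $s'$. If $q$ is even then $v^2=1$ and we are done.

Let $q$ be odd, and put $\bZ=(\bigcap_{\alpha\in\Pi}\ker\alpha)^\circ$. The element $t_0=\prod_{\alpha\in\Pi}\alpha^\vee(\sqrt{-1})$ inverts each $U_\alpha$, and $F(t_0)=t_0^{\pm1}$. The lattice $X\cap\mathbb Q\Pi$ is generated by $\Pi$ and by those half-sums of subsets of $\Pi$ which lie in $X$. So (b) gives $t_0^2\in\bZ$. Hence $t_0\bZ$ contains an $F$-fixed element $t$, and $nt$ inverts $y$.

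If $-1\in W$, take $w=-\prod_{\alpha\in\Pi}s_\alpha$. Let long roots have square length $2$, so that a half-sum of $j$ members of $\Pi$ has square length $j/2$. Square lengths in $X$ lie in $\frac23\mathbb Z$ for $G_2$ and $E_6$, and in $\mathbb Z$ for $F_4$ and $E_8$. This gives (b) in these types.
\end{proof}

\begin{lemma}\label{dist}
Let $q$ be odd, and let $K$ be a simply connected group of type $A$, $B$ or $D$ over $\mathbb F_q$, possibly twisted, other than $\SL_2(3)$. If $u\in K$ is a distinguished unipotent element, then $(u^K)^2$ contains a semisimple element.
\end{lemma}

\begin{proof}
For $\SL_2(q)$ and ${}^3D_4(q)$ see Lemmas \ref{sl2} and \ref{known}(3). Let $K=\SL_l^\pm(q)$, so that $u=J_l$, and choose $x\in\GL_l^\pm(q)$ inverting $u$. If $l$ is odd, then $x^l/\det x\in K$ inverts $u$. So we may assume that $l\ge4$ and $\det x\ne1$.

In the orthogonal case we may work in $\Omega(V)$. Here $u$ has Jordan blocks of distinct odd sizes, and one of them has size $l\ge5$. It is inverted by some $x\in O(V)$ \cite{Wo}. Multiplying $x$ by $-1$ on one Jordan block if necessary, we may take $\det x=-1$.

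In both cases let $\rho$ be a semisimple pseudo-reflection such that $x\rho$ lies in $K$, respectively in $\Omega(V)$. Then $uu^{x\rho}=(u\rho^{-1}u^{-1})\rho$, so it suffices to choose $\rho$ commuting with $u\rho u^{-1}$. In the linear case take $\rho=1+\gamma\,v\otimes\phi$, with $v$ a cyclic vector, $\phi(v)=1$ and $\phi(u^{\pm1}v)=0$.

In the other cases we need a vector $v$ in the block of size $l$ with $\langle uv,v\rangle=0$ and with $\langle v,v\rangle$ equal to a prescribed nonzero value. Let $R$ be the $\mathbb F_q$-algebra of self-adjoint polynomials in $u$ on this block. It is a truncated polynomial ring, of dimension $l$ in the unitary case and $(l+1)/2$ in the orthogonal case. For a cyclic vector $v_0$, the linear form $\ell(\theta)=\langle\theta v_0,v_0\rangle$ is nonzero on the socle of $R$. Replacing $v_0$ by $\theta_0v_0$ with $\theta_0\in R$ replaces $\ell(\theta)$ by $\ell(\theta_0^2\theta)$. All elements of $1+\operatorname{rad}R$ are squares, so every linear form that agrees with $\ell$ on the socle arises in this way.

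Modulo the socle, the elements $1$ and $u+u^{-1}$ are linearly independent. In the unitary case so are $1$, $u+u^{-1}$ and $\iota(u-u^{-1})$, where $\iota^q=-\iota\ne0$. So the values of the form on these elements can be prescribed, which gives $v$.
\end{proof}

\subsection{Groups $G_2(q)$, $F_4(q)$, $E_7(q)$ and $E_8(q)$}

\begin{theor}\label{exc}
Let $G$ be $E_8(q)$, or one of $G_2(q)$, $F_4(q)$, $E_7(q)$ with $q$ odd. Then $e(G/Z(G))\le4$.
\end{theor}

\begin{proof}
By Lemma \ref{known}(2) we may assume that $s$ is not central, unless $G=E_8(q)$. This also disposes of $G_2(3)$, whose non-real elements are unipotent \cite{At}.

Suppose that $\Psi$ has an exceptional component. If $G=E_7(q)$ then $\bL$ has type $E_6T_1$ and $|C_G(g)|\le6q^{12}(q+1)<q^{17}$, whereas all nontrivial characters have degree greater than $q^{17}$.

If $G=E_8(q)$ then $|C_G(g)|<q^{52}$. The largest case is $s=1$ with $u$ of class $E_6(a_3)$, whose centralizer has dimension $50$ and two components. Only three irreducible characters of $E_8(q)$ have degree below $q^{54}$. Their degrees are distinct, so they are real. In both cases Lemma \ref{basic}(3) applies.

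So all components of $\Psi$ are classical. If $q$ is even, $u$ is real in $\bM^F$ by Lemma \ref{known}(3). Then $s^2\in C^2$, and $s^2$ is real by Lemma \ref{real}.

Let $q$ be odd. We conjugate separately in each $F$-orbit of simple factors of $\bM$. A factor covered by Lemma \ref{dist} contributes a semisimple element. A factor $C_3$, which occurs only in $F_4$, contributes a product of at most two commuting long root elements, by Lemma \ref{spreg}. A factor $\SL_2(3)$ contributes a root element, the square of the component of $u$. So $C^2$ contains an element $s'v$ as in Lemma \ref{real}, possibly multiplied by a short root element. That lemma finishes the proof, except in two cases.

\smallskip
(i) \emph{$G=F_4(3)$ and $\Psi$ has a short component $\{\pm\gamma\}$.} There is only one such component. Now $C^2$ contains $y=s'vv_0$, where $v_0$ generates the group $U_\gamma^F$ of order $3$, $\gamma$ is orthogonal to $\Pi$, and $\gamma(s')=1$. In the proof of Lemma \ref{real} we can take for $n\in\bK^F$ a representative of $-s_\gamma\prod_{\alpha\in\Pi}s_\alpha$. Then $nt$ inverts $s'v$ and normalizes $\langle v_0\rangle$.

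A vector $\gamma/2+\sum_{\alpha\in\Pi}c_\alpha\alpha$ with all $2c_\alpha\in\mathbb Z$ has non-integral square length, so it is not in $X$. Hence the kernel of $\gamma$ on $\bZ$ is connected, and there is $t_1\in\bZ^F$ with $\gamma(t_1)=-1$. One of $nt$ and $ntt_1$ inverts $y$.

\smallskip
(ii) \emph{$G=E_7(3)$ and condition {\rm(b)} fails.} Square lengths in $X$ are congruent to $0$ or $3/2$ modulo $2$. Also $|\Pi|<7$, since $\Psi$ has a base conjugate to a subset of the extended Dynkin diagram. So $\Psi$ has three $F$-stable components $\{\pm\alpha_i\}$ with $\alpha_1+\alpha_2+\alpha_3\in2X$.

The roots orthogonal to $\alpha_i$ generate a subgroup $\mathbf D_i\cong\operatorname{Spin}_{12}$, which contains $s$. As $\mathbf D_1$ and $\mathbf D_2$ generate $\bG$, we may assume that $s$ is not central in $\mathbf D_1$. Write $g=u_1g'$, where $u_1$ is the $\alpha_1$-component of $u$ and $g'\in\mathbf D_1^F$.

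The roots $\pm\alpha_2,\pm\alpha_3$ form a standard subsystem $D_2$ of $D_6$. So the natural module of $\mathbf D_1^F$ is $V=V_4\perp V_8$, where up to sign $g'$ acts as an element $h$ which is $J_3\oplus J_1$ on $V_4$ and is not unipotent on $V_8$. Some $x\in O(V)$ of determinant $-1$ inverts $h$. We seek $v\in V$ with $\langle hv,v\rangle=0$ and $\langle v,v\rangle=c$, for a prescribed $c=\pm1$. With $B(v)=\langle(h+h^{-1}-2)v,v\rangle$, this means $B(v)=\langle v,v\rangle=c$.

On $V_4$ we have $B(v)=\pm\langle v,v_0\rangle^2$ for a nonzero isotropic vector $v_0$, and $\langle v,v\rangle$ takes all values on each affine hyperplane $\langle v,v_0\rangle=\mathrm{const}$. On $V_8$ the form $B$ is not zero. So $B$ takes at least two values on each of $V_4$ and $V_8$, and sums of these values cover $\mathbb F_3$. Hence $v$ exists.

Let $\rho$ be the reflection in $v$, with $c$ chosen so that $x\rho\in\Omega(V)$. Then $hh^{x\rho}$ is a product of two commuting reflections. Therefore $C^2$ contains $u_1^2s'$ with $s'\in\mathbf D_1^F$ semisimple. This element is real by Lemma \ref{real} with $\Pi=\{\alpha_1\}$.
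\end{proof}

\subsection{Groups $E_6(q)$ and ${}^2E_6(q)$}

Now let $\bG$ have type $E_6$, and let $\bar g$ be the image of $g$ in $G/Z(G)$. Subsystem subgroups below are taken with respect to $F$-stable maximal tori.

\begin{lemma}\label{3a2}
If $g$ lies in an $F$-stable subsystem subgroup $\bH$ of type $3A_2$, then $e(\bar g)\le4$.
\end{lemma}

\begin{proof}
The group $\bH$ is the quotient of $\{(g_1,g_2,g_3)\in\GL_3^3:\det g_1=\det g_2=\det g_3\}$ by the diagonally embedded scalars. The roots outside $\bH$ are the weights of the tensor product of the three natural modules and of its dual. So $F$ lifts to a permutation of the coordinates composed with the Frobenius map of $\GL_3^\eps(q)$, for some sign $\eps$.

We represent $g$ by an $F$-fixed triple. Its common determinant $d$ lies in the group $\Lambda$ of order $q-\eps$. A cycle of length $j$ of the permutation corresponds to an element $g_i\in\GL_3^{\eps^j}(q^j)$.

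If all $g_i$ are scalar then $g^3=1$. If exactly two are scalar, we can multiply $g$ by an element of $Z(G)$ and rescale so that both equal $1$. If exactly one is scalar, we rescale so that it equals $1$. If none is scalar and $d\in\Lambda^3$, we rescale so that $d=1$. In the last three cases $d=1$, and we put $\lambda=1$. In the remaining case $3$ divides $|\Lambda|$, and we choose $\lambda\in\Lambda$ below.

A non-scalar $g_i$ is a block or has the form $h\oplus(\beta)$ with $h$ a block. Apply Lemma \ref{pair} with $\lambda$ to this block. The conjugating element $x$ satisfies $x^2\in C(g_i)$, so it can be replaced by $x^3/\det x$, which has determinant $1$.

The product $y_i$ so obtained has the form $(\lambda)\oplus y_i'$, except possibly when $q$ is odd, $g_i=h\oplus(\beta)$ and $\lambda=-d/\beta$. If $\lambda=d=1$ this forces $\beta^2=\lambda$, so $y_i$ has the required form anyway. In the remaining case, for odd $q$ we have $|\Lambda|\ge6$, and we choose $\lambda$ different from the at most three exceptional values.

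Each $y'_i$ is semisimple or a scalar multiple of a transvection. The cocharacter $\tau\mapsto(\diag(1,\tau,\tau),\diag(1,\tau,\tau),\diag(1,\tau,\tau))$ is a coroot of $\bG$. So $y=(y_1,y_2,y_3)\in C^2$ has the form $s'v$, where $s'$ lies in the torus generated by four orthogonal coroots and $v$ involves only a subset $\Pi$ of the corresponding roots. The product of the reflections in the other roots among these four inverts $s'$. So $y$ is real by Lemma \ref{real}.
\end{proof}

\begin{lemma}\label{a1a5}
If $g$ lies in an $F$-stable subsystem subgroup $\bH$ of type $A_1+A_5$, then $e(\bar g)\le4$.
\end{lemma}

\begin{proof}
We have $\bH=(\SL_2\times\SL_6)/\langle(-1,-1)\rangle$. The $F$-fixed elements are represented by the pairs $(g_1,g_2)$ with $F(g_i)=\sigma g_i$, for a common sign $\sigma$. Represent $g$ in this way, and write $g_2=ch$ with $h\in H=\GL_6^\eps(q)$ and $c^2\in\Lambda$, for the appropriate sign $\eps$.

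If $h$ is a sum of two matrices of size $3$, Lemma \ref{3a2} applies. So we may assume that the indecomposable summands of $h$ have sizes $(6)$, $(5,1)$, $(4,2)$, $(4,1,1)$ or $(2,2,2)$. In the case $(4,1,1)$, two distinct summands of size $1$ are regarded as one block.

Apply Lemma \ref{pair} with $\lambda=c^{-2}$ to each block. This gives $x\in H$ with $x^2\in C_H(h)$ such that $y_2=g_2g_2^x=\bigoplus r_i$, where each $r_i-1$ has rank at most $1$. The numbers $\delta_i=\det r_i$ have product $1$.

A scalar multiple $x_2$ of $x^3$ has determinant $1$ and satisfies $F(x_2)=\pm x_2$. Choose $x_1\in\SL_2$ with the same sign, such that $y_1=g_1g_1^{x_1}$ is trivial or lies in an $F$-stable root subgroup. This is possible: if $g_1$ is semisimple, it is inverted by elements of each coset of $\PSL_2(q)$ in $\PGL_2(q)$, and otherwise we take $x_1$ in the Borel subgroup containing $g_1$.

Then $y=(y_1,y_2)\in C^2$. If $y_2$ is similar to its inverse, then $y$ is real by Lemma \ref{real}, with $w\in W(A_5)$. This happens if there are at most two $r_i$, or if there are three and some $\delta_i=1$. So assume that there are three, and that all $\delta_i\ne1$.

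In the case $(4,1,1)$ we have $\det C_H(h)=\Lambda$. So the sign of $x_2$ can be chosen freely, and we can arrange that $y_1=1$. Then $y$ is a semisimple element of a subsystem subgroup $A_2\subset D_4$. As $-1\in W(D_4)$, it is real by Lemma \ref{real}.

In the case $(2,2,2)$, suppose first that the $\delta_i$ are not all equal, say $\delta_1\ne\delta_3$. Using $\lambda=c^{-2}\delta_1^{-1}$ in the second block we get $y_2=\diag(1,\delta_1,\delta_1^{-1},\delta_3^{-1},\delta_3,1)$, and we conclude as before. If all $\delta_i$ equal $\delta$, then $\delta^3=1$ and $(1,\delta I_6)\in Z(G)$. Since $\delta y_2$ is similar to its inverse, $y$ is real modulo $Z(G)$.
\end{proof}

\begin{theor}\label{e6}
If $G=E_6(q)$ or ${}^2E_6(q)$, then $e(G/Z(G))\le4$.
\end{theor}

\begin{proof}
By Lemma \ref{known}, we may assume that $s$ is not central. We may also assume that neither Lemma \ref{3a2} nor Lemma \ref{a1a5} applies.

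Let $\Theta$ be $\Psi$ or $\Sigma$, and let $\Theta^\perp$ be the set of roots of $\bG$ orthogonal to $\Theta$. Then $\Theta$ does not have type $3A_2$. Moreover, no $F$-stable subsystem $\Delta$ of type $A_1$ or $A_2$ is a component of $\Theta$ or lies in $\Theta^\perp$. Otherwise $\Theta$ would lie in $\Delta\cup\Delta^\perp$, which has type $A_1+A_5$ or $3A_2$.

In $E_6$ we have $(3A_1)^\perp=A_4^\perp=A_5^\perp=A_1$ and $(2A_2)^\perp=A_2$. Inspecting the subsystems of $E_6$, we find that the types of both $\Psi$ and $\Sigma$ are among
$$\emptyset,\quad2A_1,\quad4A_1,\quad A_3,\quad A_3+2A_1,\quad D_4,\quad D_5.$$
If $\Sigma$ is one of the first three, then $|C_G(g)|\le|\bL^F|\le q^{12}(q+1)^2$. Let $\Sigma$ be one of the last four. We rule out three possibilities.

Suppose that $\Psi=\emptyset$. Then we can use a maximally split torus of $\bL$. The highest root of the largest component of $\Sigma$ gives an $F$-stable $A_1$, a contradiction.

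Suppose that $\Psi=2A_1$ and $\Sigma\ne A_3$. Then $\Psi^\perp$ has type $A_3$ and contains a root $\beta\in\Sigma$. The map $F$ acts on $\Psi^\perp$ as $\pm\pi$ with $\pi\in S_4$. The root subgroups for $\Psi^\perp\cap\Sigma$ generate an $F$-stable group centralizing $g$. Twisting the torus inside this group by $s_\beta$ if necessary, we may assume that $\pi$ is even. Then $\pi$ stabilizes a subsystem $A_1$ or $A_2$, a contradiction.

Suppose that $\Sigma=D_5$ and $\Psi$ is the standard subsystem $D_3$. Then $u$ acts trivially on a nondegenerate $4$-dimensional subspace of the natural module $\mathbb F_q^{10}$. As a regular unipotent element of $\SL_4^\pm(q)$, it lies in a subgroup $\Sp_4(q)$, so it also fixes a nonsingular vector orthogonal to that subspace. Hence it fixes pointwise a hyperbolic $4$-dimensional subspace. So $g$ centralizes an $F$-stable root subgroup $\SL_2$, and Lemma \ref{a1a5} applies, a contradiction.

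The remaining cases are as follows, where $r$ is the rank of $C_\bG(g)$.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\Sigma$ & $\Psi$ & $\dim C_\bG(g)$ & $r$\\ \hline
$A_3$ & $2A_1,\ A_3$ & $\le10$ & $\le4$\\
$A_3+2A_1$ & $4A_1,\ A_3,\ A_3+2A_1$ & $\le10$ & $\le3$\\
$D_4$ & $A_3,\ D_4$ & $\le10$ & $\le3$\\
$D_5$ & $A_3$ (not $D_3$), $D_4,\ D_5$ & $\le14$ & $\le3$\\ \hline
\end{tabular}
\end{center}
In each case $C_\bG(g)$ has at most two components. In the last row $q\ge3$, since for $q=2$ we have $Z(\bL)^F=Z(G)$. So $|C_G(g)|$ is at most $2q^6(q+1)^4$ in the first three rows, and at most $2q^{11}(q+1)^3$ in the last.

Thus in all cases $|C_G(g)|<\frac23q^{16}$. The group $G$ has exactly one nontrivial irreducible character of degree below $\frac23q^{16}$, so this character is real. Now Lemma \ref{basic}(3) applies.
\end{proof}

\section{Proofs of Theorems \ref{main1}, \ref{main2} and \ref{main3}}

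\begin{proof}[Proof of Theorem {\rm\ref{main1}}]
By the classification of the finite simple groups, all cases are covered by Lemma \ref{known}(1), Propositions \ref{sp} and \ref{orth}, and Theorems \ref{exc} and \ref{e6}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main2}}]
Put $m=q-\eps$ and $m'=m/(n,m)$. The bound $e(G)\ge\mu$ is \cite[Corollary 6.17]{GMZ}.

(1) We show that $e(G)\le\max\{\mu,6\}$. For $m\le4$ this is Lemma \ref{small}. Let $m\ge5$, and write $g\in\SL_n^\eps(q)$ as in \eqref{dec}. If $f=0$ then $1\in(g^S)^6$, by Proposition \ref{link}(1).

Let $f>0$, so that $g^S=g^H$. The element $\beta^{-1}g$ is a sum of blocks and an identity matrix, and its determinant $\beta^{-n}$ has order dividing $m'$. Apply Proposition \ref{link} with $k=m'$ if $m'\ge4$, and with $k=6$ otherwise. We find that $(g^S)^k$ contains a scalar.

This suffices unless $m'\ge7$ and $n<m'$. In that case $q\ge7$, and the image of $g$ in $G$ has generalized order at most $n$. This follows from Proposition \ref{boundn} if $\eps=-$, and from Lev's theorem \cite{Lev} that $\PSL_n(q)$ has covering number $n$ for $q\ge4$ if $\eps=+$.

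(2) Here $H=SZ(H)$, so $g^S=g^H$ for all $g$. If $\mu=m=4$ then $n$ is odd, and Lemma \ref{small} applies. If $\mu=m=5$, use Proposition \ref{link}(2) as in (1). Let $\mu=n<m$. If $q\ge7$, use Lev's theorem or Proposition \ref{boundn}. The remaining groups are $\PSU_4(4)$ and $\PSU_5(5)$. For these $e(G)\le n$, since $e(G)$ is at most the exponent of a Sylow subgroup in the defining characteristic \cite[Lemma 2.13]{GMZ}.

(3) Let $\zeta$ generate $\mathbb F_7^\times$, and put $h=\zeta I_2\oplus I_{12}$, so that $\zeta^{-1}h\in\SL_{14}(7)$. Suppose that a product of $k\le5$ conjugates $h_i$ of $h$ is scalar. The $h_i$ have a common nonzero fixed vector, so this scalar is $1$. Taking determinants gives $k=3$.

By \cite[Lemma 6.4]{GMZ}, the composition factors of $\langle h_1,h_2\rangle$ over $\overline{\mathbb F}_7$ have dimension at most $2$. Choose one on which the group acts nontrivially. If it has dimension $2$, no $h_i$ is scalar on it. So in either dimension, $h_1h_2h_3$ has determinant $\zeta^j$ on this factor with $1\le j\le3$. This is impossible. Hence $e(G)\ge6$, and equality holds by (1).
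\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main3}}]
Proposition \ref{sp} gives $e(\PSp_{2n}(q))\le4$. Let $C$ be the class of $g=J_2\oplus(-I_2)\oplus I_{2n-4}$ in $\Sp_{2n}(q)$. Since $-1$ is not a square, $g$ is not real, and its Jordan form differs from that of $-g^{-1}$. So $\pm1\notin C^2$. By Proposition \ref{splow}, $1\notin C^3$.

If $n=3$, the same proposition with $\eta=-1$ applies to $-g$ and gives $-1\notin C^3$. If $n\ge5$, any three conjugates of $g$ have a common nonzero fixed vector, so again $-1\notin C^3$.
\end{proof}

\end{document}
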